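\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Vanishing for Frobenius split varieties]{Grauert-Riemenschneider vanishing for Frobenius split varieties in degree one and in small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p>0$ which is Frobenius split by a section $\sigma$ of $\omega_X^{1-p}$, and let $\mc L$ be a big and semiample line bundle on $X$. We prove that $H^i(X,\omega_X\ot\mc L)=0$ for all $i>0$ if $\dim X\le3$. When the divisor of $\sigma$ is divisible by $p-1$, we prove this for $i=1$ in every dimension, and for all $i>0$ if $\dim X\le4$. This covers all Frobenius split fourfolds with numerically trivial canonical bundle and all Frobenius split fourfolds in characteristic $2$. The results follow from corresponding versions of the Grauert-Riemenschneider Theorem. In contrast to the theorem of Mehta and Van der Kallen, these do not require $\sigma$ to vanish on the exceptional locus.
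\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a smooth projective Frobenius split variety over an algebraically closed field of characteristic $p>0$, and let $\omega_X$ be its canonical bundle. To our knowledge it is not known whether
$$R^i\pi_*\omega_X=0\text{\quad and\quad}H^i(X,\omega_X\ot\mc L)=0\text{\quad for all\ }i>0\eqno{(*)}$$
for every generically finite morphism $\pi:X\to Y$ and every big and semiample line bundle $\mc L$. In characteristic $0$ these are the Grauert-Riemenschneider Theorem and a case of the Kawamata-Viehweg Theorem.

In characteristic $p$ the second statement holds for ample $\mc L$ by \cite{MR}. Mehta and Van der Kallen \cite[Thm~1.2]{MVdK} proved the first for birational $\pi$, provided $X$ is split by the $(p-1)$-th power of an anticanonical section which vanishes on the exceptional locus. Furthermore, $(*)$ is known for globally $F$-regular varieties \cite[Sect~6]{SS}, for surfaces \cite{En}, and for $K$-trivial threefolds \cite[Thm~1.8]{BBK}. Partial results for $K$-trivial fourfolds are given in \cite[Rem~7.7]{BBK}. There are also results which put conditions on the singularities of $Y$ instead: see \cite{BeKo} for threefolds with $p>5$, and \cite{BKR} for the vanishing of $R^1\pi_*\omega_X$ when $Y$ is Cohen-Macaulay and of klt type.

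A splitting makes the Cartier operator on $R^i\pi_*\omega_X$ surjective, so $(*)$ would follow if this operator were always nilpotent. By \cite{BBK} it need not be, already for threefolds.

We prove $(*)$ for all Frobenius split threefolds, see Theorem~\ref{thm.parity} in Section~\ref{s.main}. Now assume that the divisor of the splitting is divisible by $p-1$. This holds for $(p-1)$-th powers, and it is automatic if $\omega_X$ is numerically trivial or if $p=2$. Then we prove $(*)$ for $i=1$ in every dimension, and for all $i$ in dimension four, see Theorem~\ref{thm.degree_one} and Corollary~\ref{cor.KV}. So in these cases the hypothesis on the exceptional locus can be dropped from the theorem of Mehta and Van der Kallen for projective $X$. If $\omega_X$ is trivial, that hypothesis fails for every nontrivial contraction. We need no restriction on $p$ and no resolution of singularities. We do not settle $(*)$ in general: the remaining cases are listed at the end of the paper.

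Here is an outline of the proof. Baudin \cite{Bau} showed that the Grauert-Riemenschneider Theorem holds for the Witt canonical sheaves $W_m\omega_X$, up to bounded $p$-torsion and nilpotence of the Cartier operator. He also used this to obtain a statement modulo $p$, for $F$-rational threefolds. Our task is to control the torsion. We show in Proposition~\ref{prop.oriented} that, after a finite \'etale cover, the splitting gives a way to lift top forms to $W_m\omega_X$ on all open sets at once. It follows that the $R^i\pi_*\omega_X$, $i>0$, have Euler characteristic zero as Cartier modules, so they cannot all lie in degrees of the same parity. In degree one we use the splitting to turn a nonzero class into an \'etale cover of a neighbourhood of a fibre of $\pi$. Lemmas~\ref{lem.inertia} and~\ref{lem.idempotent} show that this cover cannot exist.

\section{Preliminaries}\label{s.prelim}
\subsection{Notation}
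Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are irreducible and defined over $k$. The letters $X$ and $Z$ denote smooth varieties of dimension $n\ge1$, and we write $\omega$ for the canonical sheaf when the variety is clear. Cohomology is taken in the \'etale topology. For the coherent sheaves below it agrees with Zariski cohomology.

We write $W_m\mc O$ for the sheaf of Witt vectors of length $m$, $F$ for its Frobenius endomorphism, $V$ for the Verschiebung and $[f]$ for the Teichm\"uller representative of a function $f$. Let $\mc T_m$ be the invertible $W_m\mc O$-module whose transition functions are the Teichm\"uller representatives of those of $\omega$. There is a reduction map $x\mapsto\ov x:\mc T_m\to\mc T_1=\omega$. Every section $\beta$ of $\omega$, over any open set, has a Teichm\"uller representative $[\beta]$ in $\mc T_m$ which reduces to $\beta$. Since $p^{m-1}$ kills the kernel of the reduction, we have a $W_m\mc O$-linear map
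$$\mu:\omega\to\mc T_m,\qquad\mu(\ov x)=p^{m-1}x\,.$$

We will use two standard facts from semilinear algebra. If $s$ is an $F$-linear endomorphism of a $W_m(k)$-module of finite length, then $s-1$ is surjective. If $s$ is a $p$-linear endomorphism of a finite dimensional vector space $M$ over a separably closed field and $s(M)$ spans $M$, then an $\Fp$-basis of the space of fixed vectors is a basis of $M$.

\subsection{Frobenius splittings}\label{s.splitting}
Let $C:F_*\omega\to\omega$ be the Cartier operator of $Z$. A section $\sigma$ of $\omega^{1-p}$ determines a map $\varphi:F_*\mc O\to\mc O$ by the rule $\varphi(f)\beta=C(f\sigma\beta^p)$, and $\sigma$ \emph{splits} $Z$ if $\varphi(1)=1$, see \cite[Sect~1.3]{BriKu}. Assume this is the case. Then the pullback of $\sigma$ splits every variety which is \'etale over $Z$. The $p$-linear endomorphism $s:\beta\mapsto\sigma\beta^p$ of $\omega$ satisfies
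\begin{equation}\label{eq.Cs}
C\circ s={\rm id}\,.
\end{equation}
So on all cohomology groups and higher direct images of $\omega$ the map $s$ is injective, $C$ is surjective, and every element fixed by $s$ is fixed by $C$.

The map $s$ lifts to $\mc T_m$: if $\beta$ is a local generator of $\omega$ and $\sigma=f\beta^{1-p}$, we put $s(x[\beta])=[f]F(x)[\beta]$. This does not depend on $\beta$. Let $\mc K_m$ be the kernel of $s-1$ on the \'etale sheaf $\mc T_m$, and let $j:U\to Z$ be the inclusion of the open set where $\sigma\ne0$. \'Etale locally on $U$ we can take $f=1$, and then $s-1$ is the Artin-Schreier-Witt map. At a point outside $U$ it acts on the quotients of the $V$-filtration by $x\mapsto f^{p^a}x^p-x$, and this is a bijection of the strictly henselian local ring by Hensel's Lemma. So we have an exact sequence
\begin{equation}\label{eq.AS}
0\to\mc K_m\to\mc T_m\xrightarrow{s-1}\mc T_m\to0\,,
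\end{equation}
and $\mc K_m$ is the extension by zero of a locally free $\Z/p^m$-module of rank one on $U$. Reduction gives an exact sequence $0\to\mc K_{m-1}\to\mc K_m\to\mc K_1\to0$, and $\mu$ gives an exact sequence
\begin{equation}\label{eq.K}
0\to\mc K_1\xrightarrow{\mu}\mc K_m\to\mc K_{m-1}\to0\,.
\end{equation}

Suppose that $\sigma=\tau^{p-1}$ for a section $\tau$ of $\omega^{-1}$ with divisor $D$. Then $[\tau^{-1}]$ generates $\mc K_m$ on $U$, so $\mc K_m=j_!\,\Z/p^m$. Multiplication by $\tau$ identifies $\omega$ with $\mc O(-D)$ and $s$ with the $p$-th power map. If $D=0$, it also identifies $C$ with $\varphi$.

\subsection{Cartier modules and Witt canonical sheaves}\label{s.cartier}
We refer to \cite[Sect~2]{Bau} for the following. A \emph{Cartier module} on a variety $Y$ is a coherent $W_m\mc O_Y$-module $M$, for some $m$, with a linear map $C:F_*M\to M$. It is called \emph{nilpotent} if some power of $C$ is zero. In the quotient category by the nilpotent modules every object has finite length, see \cite{BB} and \cite[Sect~2.1]{Bau}. We denote this length by $\ell(M)$. So $\ell$ is additive on exact sequences, and $\ell(M)=0$ if and only if $M$ is nilpotent. A \emph{nil-isomorphism} is a morphism with nilpotent kernel and cokernel. An example is $C:F_*M\to M$. Higher direct images under proper morphisms preserve Cartier modules, nilpotence and nil-isomorphisms.

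The scheme $(Z,W_m\mc O)$ is Cohen-Macaulay. Its dualising sheaf over $W_m(k)$ is denoted by $W_m\omega$. It is the top term of the de Rham-Witt complex \cite{Ek}, and it is a Cartier module via the dual of $F$. Dualising $0\to F_*W_{m-1}\mc O\xrightarrow{V}W_m\mc O\to\mc O\to0$ gives an exact sequence of Cartier modules
\begin{equation}\label{eq.W}
0\to\omega\xrightarrow{\iota}W_m\omega\to F_*W_{m-1}\omega\to0
\end{equation}
which is compatible with \'etale base change. We need the following theorem of Baudin, see \cite[Thm~A]{Bau} and its reformulation in \cite[Sect~1.3]{Bau}.
\begin{enumerate}[{\rm(B)}]
\item[{\rm(B)}] \emph{Let $\pi:Z\to Y$ be a proper generically finite morphism of varieties with $Z$ smooth. Then there is an $e>0$ such that $p^eR^i\pi_*W_m\omega$ is nilpotent for all $i>0$ and all $m$.}
\end{enumerate}
It is stated there for birational $\pi$. The general case follows by Stein factorisation.

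\subsection{A result on lifting top forms}
We will say that $Z$ is \emph{oriented} if for all sufficiently large $m$ there is a $W_m\mc O$-linear map $\theta:\mc T_m\to W_m\omega$ with $\theta\circ\mu=\iota$, that is,
\begin{equation}\label{eq.theta}
p^{m-1}\theta(x)=\iota(\ov x)\text{\quad for all local sections $x$ of\ }\mc T_m\,.
\end{equation}
A variety which is \'etale over an oriented variety is oriented. The maps $\theta$ are similar in spirit to the quasi-$F^e$-splittings of \cite{TWY}. The next proof is modelled on the construction of the orientation character of a pro-$p$ Poincar\'e group, see \cite[I.4.5]{Se}.

\begin{prop}\label{prop.oriented}
Assume $k=\ov{\mathbb F}_p$, and let $X$ be smooth, projective and Frobenius split. Then $X$ has an oriented connected finite \'etale Galois cover $X'$ whose Galois group is a $p$-group.
\end{prop}
\begin{proof}
Let $\tilde X$ be any connected finite \'etale cover of $X$. By \eqref{eq.AS}, $H^i(\tilde X,\mc K_m)$ is the group of fixed points of $s$ in $H^i(\tilde X,\mc T_m)$. Since $s$ is injective on $H^i(\tilde X,\omega)$, we get
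\begin{equation}\label{eq.span}
H^i(\tilde X,\mc K_1)\ot_{\Fp}k=H^i(\tilde X,\omega)\,.
\end{equation}
In particular $H^n(\tilde X,\mc K_1)\simeq\Fp$. The functor $H^n(\tilde X,-)$ is right exact on $p$-power torsion sheaves, see \cite[X, Cor~5.2]{SGA4}. So $H^n(\tilde X,\mc K_m)$ is cyclic, and it has order $p^m$ if and only if $\mu$ is nonzero on $H^n(\tilde X,\mc K_1)$.

Suppose it has order $p^m$. Then $\mu:H^n(\tilde X,\omega)\to H^n(\tilde X,\mc T_m)$ is nonzero, hence injective. For a coherent $W_m\mc O$-module $\mc F$, duality gives
$${\rm Hom}(\mc F,W_m\omega)={\rm Hom}_{W_m(k)}(H^n(\tilde X,\mc F),W_m(k))\,,$$
and $W_m(k)$ is self-injective. So $\iota$ factors through $\mu$. It therefore suffices to find a cover $X'$ such that $H^n(X',\mc K_m)$ has order $p^m$ for all large $m$.

Put $X_0=X$ and let $X_{a+1}$ be the maximal elementary abelian \'etale $p$-cover of $X_a$. The Frobenius is injective on $H^1(X_a,\mc O)$, so this space is spanned by $H^1(X_a,\Fp)$ and its pullback to $X_{a+1}$ is zero. Now use \eqref{eq.span} and Serre duality. We find that the trace map from $X_{a+1}$ to $X_a$ is zero on $H^{n-1}(-,\mc K_1)$ and bijective on $H^n(-,\mc K_1)$. By induction on $m$, the trace from $X_{a+m}$ to $X_a$ is zero on $H^{n-1}(-,\mc K_m)$. The connecting homomorphism
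$$H^{n-1}(X_m,\mc K_{m-1})\to H^n(X_m,\mc K_1)$$
of \eqref{eq.K} commutes with the trace to $X$, so it is zero. Hence $H^n(X_m,\mc K_m)\simeq\Z/p^m$.

Choose a model $X^\circ$ of $X$ over a finite field over which the splitting is defined. The subgroup $\pi_1(X_m)$ is characteristic in $\pi_1(X)$, so it is normal in $\pi_1(X^\circ)$. As $\mc K_m$ comes from $X^\circ$, the group $\pi_1(X^\circ)$ acts on $H^n(X_m,\mc K_m)$ by a continuous character $\chi_m$. The image $Q$ of $\pi_1(X)$ in the abelianisation of $\pi_1(X^\circ)$ is finite, because $X^\circ$ is smooth and proper, see \cite[Thm~2]{KL}. Let $X'\to X$ be the cover given by the largest $p$-group quotient of $Q$. The restriction of $\chi_m$ to $\pi_1(X)$ factors through $Q$ and through the $p$-group $\Gal(X_m/X)$, so it is trivial on $\pi_1(X')$. For large $m$ the cover $X_m$ dominates $X'$. By right exactness, $H^n(X',\mc K_m)$ is then the group of coinvariants of $\Gal(X_m/X')$ in $H^n(X_m,\mc K_m)$. This action is trivial, so $H^n(X',\mc K_m)\simeq\Z/p^m$.
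\end{proof}

\section{The main results}\label{s.main}
In this section $\pi:Z\to Y$ is always a proper generically finite morphism of varieties, with $Z$ smooth of dimension $n$. Lengths of direct images are computed on $Y$.

\begin{lem}\label{lem.lengths}
Assume $Z$ is oriented.
\begin{enumerate}[{\rm(i)}]
\item For large $m$ we have $\ell(\pi_*W_m\omega)=m\,\ell(\pi_*\omega)$.
\item For large $m$ the kernel of $\iota:R^1\pi_*\omega\to R^1\pi_*W_m\omega$ is nilpotent.
\item $\sum_{i>0}(-1)^i\ell(R^i\pi_*\omega)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i).\ Put $P=\pi_*W_m\omega$. By \eqref{eq.W} and induction, $\ell(P)\le m\,\ell(\pi_*\omega)$. For a local section $\beta$ of $\pi_*\omega$ we have $\iota(\beta)=p^{m-1}\theta([\beta])$, so $\iota(\pi_*\omega)\subseteq p^{m-1}P$. Each of the $m$ quotients $p^aP/p^{a+1}P$, $0\le a<m$, surjects onto $p^{m-1}P$. This gives the opposite inequality. It also shows that $P/pP\to p^{m-1}P$ and $\iota:\pi_*\omega\to p^{m-1}P$ are nil-isomorphisms.\\
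(ii).\ By \eqref{eq.W} this kernel is the cokernel of $\pi_*W_m\omega\to F_*\pi_*W_{m-1}\omega$. That map has kernel $\pi_*\omega$, so by (i) its cokernel has length $0$.\\
(iii).\ Put $l_i=\ell(R^i\pi_*\omega)$ and $H^i_m=R^i\pi_*W_m\omega$. From \eqref{eq.W} and (i) we get, for large $m$,
\begin{equation}\label{eq.euler}
\sum_{i>0}(-1)^i\ell(H^i_m)=m\sum_{i>0}(-1)^il_i\,.
\end{equation}
Consider multiplication by $p$ on $W_m\omega$. The proof of (i) for $\pi={\rm id}$ shows that $\Coker(p)$ is linked to $\omega$ by nil-isomorphisms. Then $\ell(\Ker(p))=\ell(\Coker(p))=\ell(\omega)$, so $\iota:\omega\to\Ker(p)$ is a nil-isomorphism too. Factoring $p$ through $pW_m\omega$ and using the two long exact sequences, we obtain
$$\ell(H^i_m/pH^i_m)\le\ell(R^{i+1}\pi_*\Ker(p))+\ell(R^i\pi_*\Coker(p))=l_{i+1}+l_i\,.$$
With $e$ as in (B) it follows that $\ell(H^i_m)\le e(l_{i+1}+l_i)$ for $i>0$. So the left hand side of \eqref{eq.euler} is bounded independently of $m$, and the assertion follows.
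\end{proof}

The next lemma uses the divisibility of Euler characteristics in \'etale $p$-covers, a familiar device for $p$-adic \'etale cohomology, see \cite{Cr}.

\begin{lem}\label{lem.inertia}
Assume that $Z$ is split by $\tau^{p-1}$, where $\tau$ has no zeros, and that $Y=\Spec B$ with $B=H^0(Z,\mc O)$. Let $h:Z'\to Z$ be a connected \'etale Galois cover whose group has order $p$ and generator $g$, and put $B'=H^0(Z',\mc O)$. If $Z'$ is oriented, then no prime ideal of $B'$ contains $(g-1)B'$.
\end{lem}
\begin{proof}
The kernels of the powers of $g-1$ filter $h_*\omega_{Z'}$ by Cartier submodules, and the $p$ successive quotients are isomorphic to $\omega_Z$. So $\sum_{i\ge0}(-1)^i\ell(R^i(\pi h)_*\omega_{Z'})$ is divisible by $p$. We use $\tau$ to identify $(\omega,C)$ with $(\mc O,\varphi)$ on $Z$ and on $Z'$. Lemma~\ref{lem.lengths}(iii) for $Z'$ now shows that $p$ divides $\ell(B')$. This remains true if $Y$ is replaced by a nonempty affine open subset.

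Let $S\subseteq Y$ be the image of the closed set of prime ideals which contain $(g-1)B'$, and let $I\subseteq B$ be the radical ideal of $S$. For $0\le a<p$ the map $(g-1)^a$ identifies $\Ker(g-1)^{a+1}/\Ker(g-1)^a$, formed in $B'$, with a $\varphi$-stable ideal $J_a$ of $B$. We have $J_0=B$. Let $a\ge1$. Then $J_a\subseteq I$. Outside $S$ all inertia groups are trivial, so there $\Spec B'\to Y$ is an \'etale Galois cover and $J_a$ is the unit ideal. Ideals which are stable under a splitting are radical, so $J_a=I$. We conclude that $S$ is compatibly split and that
$$\ell(B')=\ell(B)+(p-1)\ell(I)=\ell(B/I)+p\,\ell(I)\,.$$

Suppose $S\ne\emptyset$. There are only finitely many compatibly split subvarieties of $Y$, see \cite{KM}. After shrinking $Y$ we may therefore assume that $S$ is irreducible and that $B/I$ has no $\varphi$-stable ideals other than $0$ and itself. Then $\ell(B/I)=1$, so $p$ does not divide $\ell(B')$. This is a contradiction.
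\end{proof}

\begin{lem}\label{lem.idempotent}
Assume that $Z$ is oriented and split by $\tau^{p-1}$, and that $Y$ is affine. Let $D$ be the divisor of $\tau$. Then every idempotent of $H^0(D,\mc O_D)$ extends to a regular function on $Z$.
\end{lem}
\begin{proof}
Let $\varepsilon$ be such an idempotent and let $\beta\in H^1(Z,\mc O(-D))=H^1(Z,\omega)$ be its coboundary. We have to show that $\beta=0$. View $\varepsilon$ as a locally constant function on $D$ with values in $\{0,1\}\subseteq\Z/p^m$. Then it has a coboundary in $H^1(Z,j_!\,\Z/p^m)=H^1(Z,\mc K_m)$, and the image $\beta_m\in H^1(Z,\mc T_m)$ of this class reduces to $\beta$. By \eqref{eq.theta} we have for large $m$
$$\iota(\beta)=p^{m-1}\theta(\beta_m)\in p^eH^1(Z,W_m\omega)\,.$$
So $\iota(\beta)$ is killed by a power of $C$, by (B). By Lemma~\ref{lem.lengths}(ii) the same is then true for $\beta$. But $s(\beta)=\beta$, because $\varepsilon^p=\varepsilon$. So $C(\beta)=\beta$ by \eqref{eq.Cs}, and $\beta=0$.
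\end{proof}

The following fact is well known. For split varieties it has a short proof.

\begin{lem}\label{lem.top}
If $Z$ is Frobenius split, then $R^i\pi_*\omega=0$ for all $i\ge\max(1,n-1)$.
\end{lem}
\begin{proof}
The fibres have dimension $<n$, so we only have to consider $i=n-1\ge1$. Then $R^i\pi_*\omega$ is supported on finitely many closed points. Let $y$ be one of them and put $E=\pi^{-1}(y)$. By duality, see \cite[p188]{Li}, the stalk at $y$ is dual to $H^1_E(Z,\mc O)$. So this space is finite dimensional. The Frobenius is injective on it, so it is spanned by the image of $H^1_E(Z,\Fp)$. The latter group is zero, since $Z$ is normal and $E\ne Z$.
\end{proof}

In the two theorems below we allow $Z$ to be any variety which is \'etale over $X$. The main case is $Z=X$, but the extra generality is needed for Corollary~\ref{cor.KV}.

\begin{thm}\label{thm.parity}
Let $X$ be a smooth projective Frobenius split variety, let $Z$ be \'etale over $X$, and let $\pi:Z\to Y$ be proper and generically finite. Assume that $R^i\pi_*\omega_Z=0$ for all odd $i$, or for all even $i>0$. Then $R^i\pi_*\omega_Z=0$ for all $i>0$. In particular, this conclusion holds if $\dim X\le3$, and also if all fibres of $\pi$ have dimension $\le1$.
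\end{thm}
\begin{proof}
First we reduce to the case $k=\ov{\mathbb F}_p$. Spread out $X$, its splitting, $Z\to X$ and $\pi$ over a finitely generated $\Fp$-subalgebra of $k$. After localising this algebra, the sheaves $R^i\pi_*\omega_Z$ are flat over it and commute with base change, and those which are nonzero are nonzero on every fibre. We may also assume that the geometric fibres satisfy the hypotheses. Now pass to a geometric fibre over a closed point.

Let $X'$ be as in Proposition~\ref{prop.oriented} and let $h:Z'=Z\times_XX'\to Z$ be the projection. The components of $Z'$ are oriented and Frobenius split. The Galois group is a $p$-group, so $h_*\omega_{Z'}$ has a filtration whose successive quotients are all isomorphic to $\omega_Z$. Hence the parity assumption also holds for $\pi h$. By Lemma~\ref{lem.lengths}(iii) the $R^i(\pi h)_*\omega_{Z'}$, $i>0$, are nilpotent. Since $C$ is surjective on them, they are zero.

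Let $i$ be maximal with $R^i\pi_*\omega_Z\ne0$. The last step of the filtration gives a surjection $R^i(\pi h)_*\omega_{Z'}\to R^i\pi_*\omega_Z$, so $i=0$. For the final assertion, note that in both cases $R^i\pi_*\omega_Z=0$ for $i\ge2$, in the first case by Lemma~\ref{lem.top}.
\end{proof}

\begin{thm}\label{thm.degree_one}
Let $X$ be a smooth projective variety which is split by $\sigma$, let $Z$ be \'etale over $X$, and let $\pi:Z\to Y$ be proper and generically finite. Assume that the divisor of $\sigma$ on $Z$ is divisible by $p-1$. Then
$$R^1\pi_*\omega_Z=0\,.$$
If moreover $\dim X\le4$, or all fibres of $\pi$ have dimension $\le2$, then $R^i\pi_*\omega_Z=0$ for all $i>0$.
\end{thm}
\begin{proof}
Under either of the additional assumptions we have $R^i\pi_*\omega_Z=0$ for $i\ge3$, see Lemma~\ref{lem.top}. So the second assertion follows from the first and Theorem~\ref{thm.parity}.

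To prove the first we may assume $k=\ov{\mathbb F}_p$ as before. Let $X'$ be as in Proposition~\ref{prop.oriented}. Write $\dv(\sigma)=(p-1)D$ on $Z$. Then $\sigma$ trivialises the $(p-1)$-th power of $\omega_Z^{-1}(-D)$, so it becomes a $(p-1)$-th power on a finite \'etale cover of degree prime to $p$. The sheaf $\omega_Z$ is a direct summand of the direct image of the canonical sheaf of this cover. So we may assume that $\sigma=\tau^{p-1}$ on $Z$. By Stein factorisation we may also assume $\pi_*\mc O_Z=\mc O_Y$.

Suppose $R^1\pi_*\omega_Z\ne0$. Let $y$ be a generic point of its support and let $(A,\m,\kappa)$ be the strict henselisation of $\mc O_{Y,y}$. We indicate base change to $A$ by a subscript. The $A$-module $M=H^1(Z_A,\omega)$ is nonzero of finite length, and $s$ is injective on it. For large $a$ we have $s^a(\m M)\subseteq\m^{p^a}M=0$, so $M$ is a $\kappa$-vector space. The spans of the $s^a(M)$ form a descending chain of nonzero subspaces. Its stable value is spanned by vectors fixed by $s$. So $s-1$ is not injective on $M$, and \eqref{eq.AS} gives
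\begin{equation}\label{eq.nonzero}
H^1(Z_A,j_!\,\Fp)\ne0\,.
\end{equation}

We will use two observations about a connected finite \'etale cover $\tilde Z$ of $Z_A$. First, $H^0(\tilde Z,\mc O)$ is finite over $A$ and has no nontrivial idempotents. So it is a local ring, with residue field purely inseparable over $\kappa$. Second, $\tilde Z$, together with any finite set of automorphisms, functions and morphisms to $X'$, descends to an affine \'etale neighbourhood of $y$. If $\tilde Z\to X$ factors through $X'$, then the resulting variety is oriented, and it is proper and generically finite over that neighbourhood.

Assume first that $D_A=\emptyset$. By \eqref{eq.nonzero}, $Z_A$ has a connected \'etale Galois cover of degree $p$. Let $\tilde Z$ be a component of its fibre product with $X'$ over $X$. Then $\tilde Z$ is Galois over $Z_A$ with group a nontrivial $p$-group. Pick an element $g$ of order $p$ in this group. It acts trivially on the residue field of $H^0(\tilde Z,\mc O)$, so the image of $g-1$ lies in the maximal ideal. After descent to an affine \'etale neighbourhood of $y$ this contradicts Lemma~\ref{lem.inertia}, applied to $\tilde Z\to\tilde Z/\langle g\rangle$.

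Now assume that $D_A\ne\emptyset$. We have the exact sequence
$$\Fp\to H^0(D_A,\Fp)\to H^1(Z_A,j_!\,\Fp)\to H^1(Z_A,\Fp)\to H^1(D_A,\Fp)\,.$$
By \eqref{eq.nonzero}, either $D_A$ is disconnected, or $Z_A$ has a connected \'etale cover of degree $p$ which is trivial over $D_A$. In both cases there is a connected finite \'etale cover $\tilde Z$ of $Z_A$ in which the preimage $\tilde D$ of $D$ is disconnected. This property passes to further covers, so we may assume that $\tilde Z\to X$ factors through $X'$. Let $\varepsilon\ne0,1$ be an idempotent on $\tilde D$. By Lemma~\ref{lem.idempotent} it extends to an element $f$ of the local ring $H^0(\tilde Z,\mc O)$. Then $f$ or $1-f$ is a unit, so $\varepsilon$ or $1-\varepsilon$ is a unit. This is again a contradiction.
\end{proof}

If $\omega_X$ is numerically trivial, then the effective divisor $\dv(\sigma)$ is zero. So Theorem~\ref{thm.degree_one} applies in this case, and of course it always applies when $p=2$.

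\begin{cor}\label{cor.KV}
Let $X$ be a smooth projective variety which is split by $\sigma$, and let $\mc L$ be a big and semiample line bundle on $X$.
\begin{enumerate}[{\rm(i)}]
\item If $\dim X\le3$, then $H^i(X,\omega_X\ot\mc L)=0$ for all $i>0$.
\item If $\dv(\sigma)$ is divisible by $p-1$, then $H^1(X,\omega_X\ot\mc L)=0$. If also $\dim X\le4$, then $H^i(X,\omega_X\ot\mc L)=0$ for all $i>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Fix $i$ as in the statement. There are a generically finite morphism $\pi$ from $X$ onto a projective variety $Y$, an ample line bundle $\mc A$ on $Y$, and integers $a\ge0$, $b>0$ with $p\nmid b$, such that $\mc N=\mc L^{p^a}$ satisfies $\mc N^b\simeq\pi^*\mc A$. Over an open subset of $Y$ on which $\mc A$ is trivial, $\bigoplus_{r=0}^{b-1}\mc N^r$ is the algebra of a finite \'etale cover. Applying Theorem~\ref{thm.parity} or~\ref{thm.degree_one} to the components of this cover gives $R^i\pi_*(\omega_X\ot\mc N^r)=0$ for $0\le r<b$. By the Leray spectral sequence and Serre vanishing,
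$$H^i(X,\omega_X\ot\mc N^{r+bt})=H^0(Y,R^i\pi_*(\omega_X\ot\mc N^r)\ot\mc A^t)=0$$
for large $t$. So $H^i(X,\omega_X\ot\mc L^{p^c})=0$ for large $c$. By \eqref{eq.Cs}, $\omega_X\ot\mc L$ is a direct summand of $(F^c_*\omega_X)\ot\mc L=F^c_*(\omega_X\ot\mc L^{p^c})$, and the result follows.
\end{proof}

\begin{cor}
Let $X$ be a smooth projective Frobenius split variety of dimension $\le4$ with $\omega_X$ numerically trivial, and let $\pi:X\to Y$ be a birational morphism onto a normal variety. Then $R^i\pi_*\mc O_X=R^i\pi_*\omega_X=0$ for all $i>0$, and $Y$ is Cohen-Macaulay.
\end{cor}
\begin{proof}
As $\omega_X^{p-1}$ is trivial, there is a finite \'etale cover $h:Z\to X$ of degree prime to $p$ with $\omega_Z$ trivial. Both $\mc O_X$ and $\omega_X$ are direct summands of $h_*\omega_Z$, so the vanishing follows from Theorem~\ref{thm.degree_one}. For the last assertion see \cite[Lem~3.4.2]{BriKu}.
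\end{proof}

\begin{rems}
1.\ The projectivity of $X$ enters the two theorems only through Proposition~\ref{prop.oriented}. Their proofs apply to any smooth Frobenius split variety $Z$ which is oriented.\\
2.\ The divisibility assumption in Theorem~\ref{thm.degree_one} is used to identify $\mc K_1$ with $j_!\,\Fp$. Without it $\mc K_1$ is ramified along $\dv(\sigma)$, and a class in $H^1(Z_A,\mc K_1)$ no longer gives a finite \'etale cover of $Z_A$.
\end{rems}

Our arguments leave open the following two cases of $(*)$.

\begin{quest}
Does $(*)$ hold in dimension $\ge4$ when no splitting of $X$ has a divisor which is divisible by $p-1$? If there is such a splitting, does it hold for $i\ge2$ in dimension $\ge5$?
\end{quest}

\begin{thebibliography}{99}
\bibitem{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. {\bf305}, Springer, Berlin, 1973.
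\bibitem{Bau} J.~Baudin, {\it A Grauert-Riemenschneider vanishing theorem for Witt canonical sheaves}, arXiv:2506.14647.
\bibitem{BBK} J.~Baudin, F.~Bernasconi, T.~Kawakami, {\it The Frobenius-stable version of the Grauert-Riemenschneider vanishing theorem fails}, arXiv:2312.13456.
\bibitem{BKR} J.~Baudin, T.~Kawakami, L.~R\"osler, {\it On Grauert-Riemenschneider vanishing for Cohen-Macaulay schemes of klt-type}, preprint, 2025.
\bibitem{BeKo} F.~Bernasconi, J.~Koll\'ar, {\it Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. 2023, no.~4, 2846-2866.
\bibitem{BB} M.~Blickle, G.~B\"ockle, {\it Cartier modules: finiteness results}, J. Reine Angew. Math. {\bf661} (2011), 85-123.
\bibitem{BriKu} M.~Brion, S.~Kumar, {\it Frobenius splitting methods in geometry and representation theory}, Progr. Math. {\bf231}, Birkh\"auser, Boston, 2005.
\bibitem{Cr} R.~Crew, {\it Etale $p$-covers in characteristic $p$}, Compositio Math. {\bf52} (1984), 31-45.
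\bibitem{Ek} T.~Ekedahl, {\it On the multiplicative properties of the de Rham-Witt complex I}, Ark. Mat. {\bf22} (1984), 185-239.
\bibitem{En} M.~Enokizono, {\it Vanishing theorems and adjoint linear systems on normal surfaces in positive characteristic}, Pacific J. Math. {\bf324} (2023), 71-110.
\bibitem{KL} N.~M.~Katz, S.~Lang, {\it Finiteness theorems in geometric classfield theory}, Enseign. Math. (2) {\bf27} (1981), 285-319.
\bibitem{KM} S.~Kumar, V.~B.~Mehta, {\it Finiteness of the number of compatibly split subvarieties}, Int. Math. Res. Not. 2009, no.~19, 3595-3597.
\bibitem{Li} J.~Lipman, {\it Desingularization of two-dimensional schemes}, Ann. of Math. (2) {\bf107} (1978), 151-207.
\bibitem{MR} V.~B.~Mehta, A.~Ramanathan, {\it Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) {\bf122} (1985), 27-40.
\bibitem{MVdK} V.~B.~Mehta, W.~van der Kallen, {\it On a Grauert-Riemenschneider vanishing theorem for Frobenius split varieties in characteristic $p$}, Invent. Math. {\bf108} (1992), 11-13.
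\bibitem{SS} K.~Schwede, K.~E.~Smith, {\it Globally $F$-regular and log Fano varieties}, Adv. Math. {\bf224} (2010), 863-894.
\bibitem{Se} J.-P.~Serre, {\it Galois cohomology}, Springer, Berlin, 1997.
\bibitem{TWY} H.~Tanaka, J.~Witaszek, F.~Yobuko, {\it Quasi-$F^e$-splittings and quasi-$F$-regularity}, arXiv:2404.06788.
\end{thebibliography}
\end{document}
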